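\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\intC}{\operatorname{int}C_+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Nonhomogeneous singular problems: a short proof]{A short proof of the bifurcation theorem for nonlinear nonhomogeneous singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a Dirichlet problem with a nonhomogeneous quasilinear operator, a parametric singular term, and a $(p-1)$-superlinear perturbation that may fail the Ambrosetti--Rabinowitz condition. Papageorgiou, R\u adulescu and Repov\v s showed that it has at least two positive solutions below a critical parameter, at least one at that parameter and none above it, and that its smallest positive solution is strictly increasing and left continuous in the parameter. We give a shorter proof under the same hypotheses. A single minimization yields both the first solution and the smallest one, and an explicit energy inequality replaces the passage from $C^1$ to Sobolev local minimizers. The strong comparison principle that we need is proved in full.
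\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of class $C^2$ in $\RR^N$. We are concerned with the positive solutions of
\begin{equation}\tag{$P_\lambda$}\label{P}
-\dv a(Du)=\lambda\vartheta(u)+f(z,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\lambda>0$. The map $a$ grows like $|y|^{p-1}$ at infinity but need not be homogeneous; the $p$-Laplacian and the $(p,q)$-Laplacian are the model cases. The function $\vartheta$ is nonincreasing and comparable to $x^{-\beta}$ near $0$, with $0<\beta<1$. The Carath\'eodory function $f$ is subcritical and $(p-1)$-superlinear. Papageorgiou, R\u adulescu and Repov\v s \cite{PRR} found a threshold $\lambda^*>0$ such that \eqref{P} has
\begin{itemize}
\item two or more positive solutions if $\lambda<\lambda^*$;
\item one or more if $\lambda=\lambda^*$;
\item none if $\lambda>\lambda^*$.
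\end{itemize}
They also described how the smallest positive solution depends on $\lambda$. The full statement is Theorem \ref{main} below.

For $\vartheta(x)=x^{-\beta}$, earlier multiplicity results are due to Sun, Wu \& Long \cite{SWL} and Haitao \cite{Ha} (Laplacian), and to Giacomoni, Schindler \& Tak\'a\v c \cite{GST} and Papageorgiou \& Smyrlis \cite{PS} ($p$-Laplacian). Later work on nonhomogeneous operators includes the regularity theory of Giacomoni, Kumar \& Sreenadh \cite{GKS} and the two-solution theorem of Candito, Guarnotta \& Livrea \cite{CGL}.

The proof in \cite{PRR} follows the scheme of Ambrosetti, Brezis \& Cerami \cite{ABC}. It solves two auxiliary problems, truncates the reaction anew at most steps, and uses two strong comparison principles. It also needs a theorem of Brezis--Nirenberg type \cite{BN} on $C^1$ versus $W^{1,p}$ minimizers, and a proof that the solution set is downward directed. Our proof is shorter for three reasons.
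\begin{itemize}
\item We truncate once, at an explicit barrier. The critical points of the resulting functional are exactly the positive solutions.
\item We minimize this functional below a whole family of supersolutions (Proposition \ref{order}). This one step shows that the admissible parameters form an interval. It also gives the energy bound needed at $\lambda^*$, the first solution, and the smallest solution.
\item We read the mountain pass geometry off inequality \eqref{key}, which holds on all of $W^{1,p}_0(\Omega)$.
\end{itemize}
No result of \cite{PRR} is used. Apart from standard facts on Sobolev spaces, we quote only the mountain pass theorem, the linear strong maximum principle, and the classical regularity theory for nonsingular equations.

Several ingredients are borrowed. Proving local minimality directly, by splitting a function along a supersolution, goes back to Alama \cite{Al} and, for singular semilinear problems, to Haitao \cite{Ha}. The order-preserving map $T_\lambda$ is that of monotone iteration (Amann \cite{Am}); its use to lower the energy is familiar from Bartsch \& Liu \cite{BL}. Writing the singular term as a divergence is a device from Hai \cite{Hai}; see also \cite{GST}. The compactness proof condenses the rescaling argument of Jeanjean \cite{Je} and Li \& Yang \cite{LY}, and the nonexistence proof uses a test function of Picone type \cite{AH}. The sources of the comparison argument are given in Remark \ref{credit}.

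\section{Mathematical background and hypotheses}

We write $W=W^{1,p}_0(\Omega)$, $\|u\|=\|Du\|_p$, $x^\pm=\max\{\pm x,0\}$ and $d(z)=\operatorname{dist}(z,\partial\Omega)$. The letters $c,C$ denote positive constants that may change from line to line. Integrals are over $\Omega$ unless limits are shown, and differential equations and inequalities are meant weakly. The critical exponent is $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise.

Let $C_+$ be the cone of nonnegative functions in $C^1_0(\overline\Omega)=\{u\in C^1(\overline\Omega):u|_{\partial\Omega}=0\}$. Its interior $\intC$ consists of the $u\in C^1_0(\overline\Omega)$ that are positive in $\Omega$ and have negative outer normal derivative on $\partial\Omega$; equivalently, $u\geq cd$. Since $\partial\Omega$ is $C^2$, Hardy's inequality $\|h/d\|_p\leq C\|h\|$ holds on $W$. Moreover, for every ball $B_s$ of radius $s$ and every $t>0$,
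\begin{equation}\label{strip}
|\{z\in\Omega\cap B_s:d(z)<t\}|\leq Cts^{N-1}.
\end{equation}

We use the mountain pass theorem in Cerami's form \cite[Chapter IV]{Ek} and the strong maximum principle \cite[Theorem 8.19]{GT}.

\begin{theorem}\label{MP}
Let $\varphi\in C^1(W,\RR)$, and let $\ell$ be the infimum of $\max_\gamma\varphi$ over all paths $\gamma$ from $u_0$ to $u_1$. If $\ell>\max\{\varphi(u_0),\varphi(u_1)\}$, then there is a sequence with $\varphi(u_n)\to\ell$ and $(1+\|u_n\|)\varphi'(u_n)\to0$ in $W^*$.
\end{theorem}

\begin{theorem}\label{SMP}
On a ball $B$, let $M$ be a bounded, uniformly positive definite matrix field, and let $0\leq\gamma\in L^\infty(B)$. If $0\leq w\in C^1(\overline B)$ and $-\dv(MDw)+\gamma w\geq0$, then $w>0$ in $B$ or $w\equiv0$.
\end{theorem}

All hypotheses below are those of \cite{PRR}. Fix $1\leq s_0<p<\infty$ and a positive function $l\in C^1(0,\infty)$ such that, for some positive constants and all $t>0$,
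\[
\hat c\leq tl'(t)/l(t)\leq c_0,\qquad c_1t^{p-1}\leq l(t)\leq c_2(t^{s_0-1}+t^{p-1}).
\]

\smallskip\noindent
$H(a)$: $a(y)=a_0(|y|)y$ with $0<a_0\in C^1(0,\infty)$, and
\begin{itemize}
\item[(i)] $b(t)=a_0(t)t$ is strictly increasing, $b(0^+)=0$, and $\lim_{t\to0^+}ta_0'(t)/a_0(t)>-1$;
\item[(ii)] $|\nabla a(y)|\leq c_3l(|y|)/|y|$ for $y\neq0$;
\item[(iii)] $\nabla a(y)\xi\cdot\xi\geq l(|y|)|\xi|^2/|y|$ for $y\neq0$ and $\xi\in\RR^N$;
\item[(iv)] $G_0(t)=\int_0^tb(s)\,ds$ satisfies $pG_0(t)\geq tb(t)$ for $t>0$, and $G_0(t)=O(t^{q_0})$ as $t\to0^+$ for some $q_0\in(1,p]$.
\end{itemize}

\smallskip
The function $G(y)=G_0(|y|)$ is strictly convex and $\nabla G=a$, so $a$ is strictly monotone. Integrating $l(t)/t\leq b'(t)\leq c_3l'(t)/\hat c$, we get
\begin{equation}\label{growth}
a(y)\cdot y\geq c|y|^p,\qquad |a(y)|\leq C(1+|y|^{p-1}),\qquad c|y|^p\leq G(y)\leq C(1+|y|^p).
\end{equation}
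Hence $\langle A(u),h\rangle=\int a(Du)\cdot Dh$ defines a continuous map $A:W\to W^*$. It has the following well-known property.

\begin{lemma}\label{Splus}
If $u_n\rightharpoonup u$ in $W$ and $A(u_n)$ converges in $W^*$, then $u_n\to u$ in $W$ along a subsequence.
\end{lemma}

\begin{proof}
The nonnegative functions $Q_n=(a(Du_n)-a(Du))\cdot(Du_n-Du)$ tend to $0$ in $L^1$. Along a subsequence they tend to $0$ a.e.\ and have an integrable majorant. By \eqref{growth} and Young's inequality, $|Du_n|^p\leq C(1+|Du|^p+Q_n)$. Strict monotonicity now gives $Du_n\to Du$ a.e., and dominated convergence concludes the proof.
\end{proof}

Part (a) of the next theorem is \cite[Chapter 4, Theorem 7.1]{LU}. Part (b) is Lieberman's \cite[Theorem 1.7 and p.~320]{Li}; a detailed proof of the global estimate is in \cite[Corollary 1.4]{An}. For $N=1$ both parts are elementary.

\begin{theorem}\label{LUL}
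Assume $H(a)$. Let $V\in C^{0,\beta'}(\overline\Omega,\RR^N)$ with $0<\beta'<1$, and let $u\in W$ solve $-\dv(a(Du)+V)=q$.
\begin{itemize}
\item[(a)] If $|q|\leq C(1+|u|^{r-1})$ with $p<r<p^*$, then $u\in L^\infty(\Omega)$.
\item[(b)] If $\|u\|_\infty+\|q\|_\infty+\|V\|_{C^{0,\beta'}}\leq K$, then $\|u\|_{C^{1,\alpha}(\overline\Omega)}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $K,\beta',a,\Omega$.
\end{itemize}
\end{theorem}

We turn to the singular term.

\smallskip\noindent
$H(\vartheta)$: $\vartheta:(0,\infty)\to(0,\infty)$ is locally Lipschitz and nonincreasing, and for some $\beta\in(0,1)$,
\[
0<\liminf_{x\to0^+}x^\beta\vartheta(x)\leq\limsup_{x\to0^+}x^\beta\vartheta(x)<\infty.
\]

The primitive $\theta(x)=\int_0^x\vartheta(s)\,ds$ then satisfies $x\vartheta(x)\leq\theta(x)\leq C(1+x)$.

\begin{lemma}\label{barrier}
Assume $H(a)$ and $H(\vartheta)$, and let $\lambda_0>0$. There is $\delta\in C(\overline\Omega)$ with $cd\leq\delta\leq1$ such that every $u\in W$ with $-\dv a(Du)\geq\lambda_0\vartheta(\max\{u,1\})$ satisfies $u\geq\delta$.
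\end{lemma}

\begin{proof}
Testing with $u^-$ gives $u\geq0$. Choose $r_0>0$ so that every $z\in\Omega$ lies in a ball $B=B_{r_0}(y)\subseteq\Omega$ with $r_0-|z-y|=\min\{d(z),r_0\}$. On such a ball put
\[
\psi(z)=\int_{|z-y|}^{r_0}b^{-1}(\sigma s/N)\,ds,
\]
where $0<\sigma\leq\lambda_0\vartheta(1)$ is so small that $\psi_0=\psi(y)\leq1$. Then $-\dv a(D\psi)=\sigma$ in $B$ and $\psi=0$ on $\partial B$. Since $u<1$ wherever $u<\psi$, testing with $(\psi-u)^+$ gives $u\geq\psi$ in $B$. As $\psi$ is a concave function of $|z-y|$, we may take $\delta=\psi_0\min\{d/r_0,1\}$.
\end{proof}

Next comes the strong comparison principle. Its interior part is used for the second solution. Its boundary part is needed only for the strict monotonicity of the smallest solution.

\begin{prop}\label{SCP}
Assume $H(a)$ and $H(\vartheta)$. Let $0<\lambda<\eta$ and $\xi\geq0$. If $u,v\in\intC\cap C^{1,\alpha}(\overline\Omega)$, $u\leq v$, and
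\[
-\dv a(Du)-\lambda\vartheta(u)+\xi u^{p-1}\leq-\dv a(Dv)-\eta\vartheta(v)+\xi v^{p-1},
\]
then $v-u\in\intC$.
\end{prop}

\begin{proof}
Put $w=v-u$ and $k(x)=\eta\vartheta(x)-\xi x^{p-1}$. The function $k$ is nonincreasing and locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{diff}
-\dv(a(Dv)-a(Du))\geq(\eta-\lambda)\vartheta(u)+k(v)-k(u).
\end{equation}
On $\partial\Omega$ both $Du$ and $Dv$ are positive multiples of the inner normal. So the segment joining them avoids $0$ on some closed strip $\Sigma=\{z\in\overline\Omega:d(z)\leq d_0\}$. There $a(Dv)-a(Du)=MDw$, where $M=\int_0^1\nabla a(Du+sDw)\,ds$ is continuous and uniformly positive definite.

\smallskip\noindent
\emph{Step 1: $w>0$ in $\Omega$.} Write $k(u)-k(v)=\gamma w$ with $\gamma\geq0$ locally bounded in $\Omega$. By Theorem \ref{SMP}, a zero of $w$ in $\{0<d<d_0\}$ would force $w\equiv0$ on a ball, which \eqref{diff} excludes.

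Suppose that $w$ vanishes somewhere in $\{d\geq d_0\}$. Let $h=(\varepsilon-w)^+$ on $\{d\geq d_0/2\}$ and $h=0$ elsewhere. For small $\varepsilon>0$ this is a nonzero Lipschitz function with compact support, and the right side of \eqref{diff} is positive on that support. Testing with $h$ gives
\[
-\int_{\{h>0\}}(a(Dv)-a(Du))\cdot Dw>0,
\]
contrary to the monotonicity of $a$.

\smallskip\noindent
\emph{Step 2: the quotient $w/u$ decays slowly.} For $0<t<\max u$ let $m(t)=\min_{\{u\geq t\}}w/u$. This function is positive, nondecreasing and bounded. We claim that for every $\sigma\in(0,1)$,
\begin{equation}\label{slow}
m(t/2)\geq(1-C\sigma^{1/N})\,m(t)\quad\text{for all sufficiently small }t.
\end{equation}
Throughout this step, $c$ and $C$ are independent of $\sigma$ and $t$.

Put $\varepsilon=m(t)$; we may assume $m(t/2)<\varepsilon$. Let $m(t/2)$ be attained at $z_1$, and set
\[
h=(\varepsilon u-w-\sigma\varepsilon|z-z_1|)^+,\qquad h_j=(h-j)^+,\qquad U_j=\{h>j\}\quad(j\geq0).
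\]
Then $h(z_1)\geq(\varepsilon-m(t/2))t/2>0$. On $U_0$ we have $v<(1+\varepsilon)u$, hence $u<t$, and therefore $|z-z_1|<t/\sigma$. By \eqref{strip},
\begin{equation}\label{size}
|U_0|\leq Ct^N\sigma^{1-N}.
\end{equation}
Define
\[
\Phi(x)=\int_0^x[k(s)-k((1+\varepsilon)s)]\,ds
=\eta\Big[\theta(x)-\frac{\theta((1+\varepsilon)x)}{1+\varepsilon}\Big]+\frac\xi p\big[(1+\varepsilon)^{p-1}-1\big]x^p.
\]
Then $\Phi'\geq0$ and $0\leq\Phi(x)\leq C\varepsilon(\theta(x)+x^p)$. For small $t$ we have $U_0\subseteq\Sigma$. By uniform continuity on $\Sigma$, we may also assume that on $U_0$
\[
|MDu-(MDu)(z_1)|\leq\sigma,\qquad Du\cdot\nu\geq c,\qquad\Phi(u)\leq\sigma\varepsilon,
\]
where $\nu=Du(z_1)/|Du(z_1)|$.

For $j>0$ the function $h_j$ has compact support in $\Omega$. Testing \eqref{diff} with it and integrating by parts, we obtain
\[
-\int MDw\cdot Dh_j\leq\int\Phi'(u)h_j\leq C\int h_j\,\nu\cdot D(\Phi(u))
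=-C\int\Phi(u)\,\nu\cdot Dh_j\leq C\sigma\varepsilon\int|Dh_j|.
\]
Since $\int Dh_j=0$, we also have $\int MDu\cdot Dh_j\leq\sigma\int|Dh_j|$. On $U_j$, $Dh_j$ differs from $\varepsilon Du-Dw$ by a vector of length $\sigma\varepsilon$. Ellipticity therefore gives $\int|Dh_j|^2\leq C\sigma\varepsilon\int|Dh_j|$, and so $\int|Dh_j|\leq C\sigma\varepsilon|U_j|$ by the Cauchy--Schwarz inequality. By Sobolev's inequality,
\[
I(j):=\int h_j\leq C|U_j|^{1/N}\int|Dh_j|\leq L|U_j|^{1+1/N},\qquad L=C\sigma\varepsilon.
\]
As $I'(j)=-|U_j|$ a.e., this says that $-(N+1)(I^{1/(N+1)})'\geq L^{-N/(N+1)}$ on $(0,\max h)$. Integrating and using \eqref{size}, we find
\[
\max h\leq(N+1)L|U_0|^{1/N}\leq C\sigma^{1/N}\varepsilon t.
\]
Together with the lower bound for $h(z_1)$, this proves \eqref{slow}.

\smallskip\noindent
\emph{Step 3: conclusion.} Choose $\sigma$ so that the factor in \eqref{slow} is at least $2^{-\alpha/2}$. Iteration gives $m(t)\geq ct^{\alpha/2}$ for small $t$. If $w$ had zero normal derivative at a boundary point, then along the inner normal we would have $w\leq Cd^{1+\alpha}\leq Cu^{1+\alpha}$. This would give $m(t)\leq Ct^\alpha$ for small $t$, a contradiction. Hence $w\in\intC$.
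\end{proof}

\begin{remark}\label{credit}
Step 1 is the argument of Guedda \& V\'eron \cite{GV} and Arcoya \& Ruiz \cite{AR}. Step 2 ends with the level set method of De Giorgi and Stampacchia (see \cite[Chapter 2, \S5]{LU}). The usual boundary point lemmas for equations in divergence form \cite{AN,Ro} do not apply directly, because $M$ is only continuous and $\vartheta'$ has no quantitative bound near $0$. For the corresponding principle, \cite{PRR} refers to an adaptation of the proof in \cite{PS}.
\end{remark}

Finally, here are the hypotheses on the perturbation. We write $F(z,x)=\int_0^xf(z,s)\,ds$, and all conditions are required for a.a.\ $z\in\Omega$.

\smallskip\noindent
$H(f)$: $f$ is a Carath\'eodory function with $f(z,0)=0$, and
\begin{itemize}
\item[(i)] $f(z,x)\leq C(1+x^{r-1})$ for $x\geq0$, where $p<r<p^*$;
\item[(ii)] $F(z,x)/x^p\to+\infty$ as $x\to+\infty$, uniformly in $z$;
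\item[(iii)] there are $\hat\beta_\lambda\in L^1(\Omega)$, nondecreasing in $\lambda>0$, such that
\[
e_\lambda(z,x)=\lambda[x\vartheta(x)-p\theta(x)]+xf(z,x)-pF(z,x),\qquad e_\lambda(z,0)=0,
\]
satisfies $e_\lambda(z,x)\leq e_\lambda(z,y)+\hat\beta_\lambda(z)$ whenever $0\leq x\leq y$;
\item[(iv)] for each $s>0$, $f$ has a positive lower bound on $\Omega\times[s,\infty)$, and $f(z,x)/x^{p-1}\to0$ as $x\to0^+$, uniformly in $z$;
\item[(v)] for each $\rho>0$ there is $\xi_\rho>0$ such that $f(z,x)+\xi_\rho x^{p-1}$ is nondecreasing in $x\in[0,\rho]$.
\end{itemize}

\smallskip
We set $f(z,x)=0$ for $x<0$, so that $f\geq0$. A \emph{positive solution} of \eqref{P} is a function $u\in W$, positive a.e., such that for all $h\in W$ we have $\vartheta(u)h\in L^1(\Omega)$ and $\langle A(u),h\rangle=\int[\lambda\vartheta(u)+f(z,u)]h$. Let $S_\lambda$ be the set of positive solutions, and put
\[
\mathcal L=\{\lambda>0:S_\lambda\neq\emptyset\},\qquad\lambda^*=\sup\mathcal L.
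\]

\begin{theorem}[\cite{PRR}]\label{main}
Assume $H(a)$, $H(\vartheta)$ and $H(f)$. Then $0<\lambda^*<\infty$, every positive solution belongs to $\intC$, and:
\begin{itemize}
\item[(a)] for $0<\lambda<\lambda^*$ there are at least two positive solutions of \eqref{P};
\item[(b)] for $\lambda=\lambda^*$ there is at least one;
\item[(c)] for $\lambda>\lambda^*$ there is none;
\item[(d)] for $0<\lambda\leq\lambda^*$ there is a smallest positive solution $u^*_\lambda$. The map $\lambda\mapsto u^*_\lambda$ is left continuous into $C^1_0(\overline\Omega)$, and $u^*_\eta-u^*_\lambda\in\intC$ whenever $0<\lambda<\eta\leq\lambda^*$.
\end{itemize}
\end{theorem}

\section{Positive solutions}

From now on $H(a)$, $H(\vartheta)$ and $H(f)$ are in force. In each argument we fix $\lambda_0>0$ not exceeding any of the parameters involved, and take $\delta$ from Lemma \ref{barrier}. For $\lambda\geq\lambda_0$ we define
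\begin{gather*}
\vartheta_\delta(z,x)=\vartheta(\max\{x,\delta(z)\}),\qquad g_\lambda=\lambda\vartheta_\delta+f,\qquad R_\lambda(z,x)=\int_0^xg_\lambda(z,s)\,ds,\\
\varphi_\lambda(u)=\int G(Du)-\int R_\lambda(z,u)\qquad(u\in W).
\end{gather*}
Note that $0<\vartheta_\delta\leq Cd^{-\beta}$ and
\begin{equation}\label{upper}
R_\lambda(z,x)\leq\lambda\theta(x^+)+F(z,x).
\end{equation}
If $u_n\rightharpoonup u$ in $W$, then $u_n\to u$ in $L^r$. Hence $f(z,u_n)\to f(z,u)$ in $L^{r'}$, and $d\,\vartheta_\delta(z,u_n)\to d\,\vartheta_\delta(z,u)$ in $L^{p'}$ by bounded convergence. By Hardy's inequality,
\begin{equation}\label{cc}
\lambda_n\to\lambda,\quad u_n\rightharpoonup u\text{ in }W\quad\Longrightarrow\quad g_{\lambda_n}(z,u_n)\to g_\lambda(z,u)\text{ in }W^*.
\end{equation}
In particular, $\varphi_\lambda$ is $C^1$ and sequentially weakly lower semicontinuous.

\begin{prop}\label{reg}
Let $u\in W$ solve $-\dv a(Du)=\lambda\vartheta_\delta(z,u)+q$ with $0\leq q\leq K(1+|u|^{r-1})$. Then $u\geq\delta$ and $u\in\intC\cap C^{1,\alpha}(\overline\Omega)$. The exponent $\alpha$ and the norm $\|u\|_{C^{1,\alpha}}$ are controlled by upper bounds for $\lambda$, $K$ and $\|u\|_\infty$. Moreover, $S_\lambda$ is the set of critical points of $\varphi_\lambda$, and $S_\lambda\subseteq\intC\cap C^{1,\alpha}(\overline\Omega)$ for an exponent $\alpha$ that may depend on the solution.
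\end{prop}

\begin{proof}
Lemma \ref{barrier} gives $u\geq\delta$. Put $q_1=\lambda\vartheta_\delta(z,u)$. By \eqref{strip}, $\int_{\Omega\cap B_s}q_1\leq Cs^{N-\beta}$ for every ball $B_s$. Summing over dyadic annuli, we get
\[
\int_{\Omega\cap B_s(z)}\frac{q_1(y)\,dy}{|z-y|^{N-1}}\leq Cs^{1-\beta},\qquad
\int_{\Omega\setminus B_s(z)}\frac{q_1(y)\,dy}{|z-y|^{N}}\leq Cs^{-\beta}.
\]
The Newtonian field $V(z)=|\mathbb S^{N-1}|^{-1}\int(z-y)|z-y|^{-N}q_1(y)\,dy$ has divergence $q_1$, and it is bounded by the first estimate. Both estimates, with $s=2|z-z'|$, give $|V(z)-V(z')|\leq C|z-z'|^{1-\beta}$. Since $-\dv(a(Du)+V)=q$, Theorem \ref{LUL} yields the regularity and the bounds. Then $u\geq\delta$ gives $u\in\intC$.

Lemma \ref{barrier} applies to the elements of $S_\lambda$ and to the critical points of $\varphi_\lambda$. All of them thus lie above $\delta$, where the truncation is inactive. So the two sets coincide, and the first part applies with $q=f(z,u)$.
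\end{proof}

The next result serves both for $\lambda=\lambda^*$ and for the mountain pass.

\begin{prop}\label{compact}
If $\lambda_n\to\lambda$, $\sup_n\varphi_{\lambda_n}(u_n)<\infty$ and $(1+\|u_n\|)\varphi_{\lambda_n}'(u_n)\to0$ in $W^*$, then a subsequence of $(u_n)$ converges in $W$ to an element of $S_\lambda$.
\end{prop}

\begin{proof}
We abbreviate the index $\lambda_n$ to $n$. Since $g_n\geq0$, we have $c\|u_n^-\|^p\leq\langle\varphi_n'(u_n),-u_n^-\rangle\to0$. The functions $v_n=u_n^+$ satisfy $\varphi_n(v_n)\leq\varphi_n(u_n)\leq C$ and $\langle\varphi_n'(v_n),v_n\rangle=\langle\varphi_n'(u_n),v_n\rangle\to0$. Put $\tilde e_n=xg_n-pR_n$. By $H(a)$(iv),
\[
\int\tilde e_n(z,v_n)\leq p\varphi_n(v_n)-\langle\varphi_n'(v_n),v_n\rangle\leq C.
\]
For $x\geq0$ we have $|\tilde e_n-e_{\lambda_n}|\leq(1+p)\lambda_n\theta(1)$, because $\delta\leq1$. So $H(f)$(iii) provides $\hat\beta\in L^1(\Omega)$, independent of $n$, with $\tilde e_n(z,sx)\leq\tilde e_n(z,x)+\hat\beta(z)$ for $x\geq0$ and $0\leq s\leq1$. Taking $s=0$ shows that the right side is nonnegative. Thus, for $0<t\leq1$,
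\[
t^pR_n(z,x)-R_n(z,tx)=t^p\int_t^1\frac{\tilde e_n(z,sx)}{s^{p+1}}\,ds\leq\frac{\tilde e_n(z,x)+\hat\beta(z)}p.
\]

Suppose that $\|v_n\|\to\infty$ along a subsequence. We may assume that $y_n=v_n/\|v_n\|$ converges to some $y\geq0$ in $L^r$ and a.e. Given $K>0$, take $x=v_n(z)$ and $t=K/\|v_n\|$ above and integrate. This gives
\begin{equation}\label{scale}
K^p\limsup_{n\to\infty}\frac1{\|v_n\|^p}\int R_n(z,v_n)\leq\int R_\lambda(z,Ky)+C,
\end{equation}
with $C$ independent of $K$. In particular the upper limit is finite, so $y=0$ by $H(f)$(ii) and Fatou's lemma. Letting $K\to\infty$ in \eqref{scale} now shows that the upper limit is $0$. But $\varphi_n(v_n)\leq C$ gives $\int R_n(z,v_n)\geq c\|v_n\|^p-C$, a contradiction.

Hence $(u_n)$ is bounded, and $u_n\rightharpoonup u$ along a subsequence. By \eqref{cc}, $A(u_n)\to g_\lambda(z,u)$ in $W^*$. By Lemma \ref{Splus}, $u_n\to u$ along a further subsequence, and so $\varphi_\lambda'(u)=0$.
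\end{proof}

\begin{prop}\label{finite}
The set $\mathcal L$ is nonempty and bounded.
\end{prop}

\begin{proof}
By $H(f)$(i),(iv), $F(z,x)\leq\varepsilon|x|^p+C_\varepsilon|x|^r$ for every $\varepsilon>0$. Together with \eqref{upper} this gives
\[
\varphi_\lambda(u)\geq c\|u\|^p-C\|u\|^r-\lambda C(1+\|u\|),
\]
with constants independent of $\lambda$ and $\lambda_0$. Choose a small $\rho>0$ and then a small $\lambda=\lambda_0$, so that $\varphi_\lambda>0=\varphi_\lambda(0)$ on the sphere $\|u\|=\rho$. The minimum of $\varphi_\lambda$ on the closed ball is then attained inside it, and so $\lambda\in\mathcal L$.

Next fix $0\not\equiv\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$. For $u\in S_\lambda$ put $h=\zeta^p(1+u)^{1-p}$ and $s=\zeta/(1+u)\in[0,1]$. By \eqref{growth},
\[
a(Du)\cdot Dh\leq C+C(s|Du|)^{p-1}-c(s|Du|)^p\leq C,
\]
with constants independent of $\lambda$ and $u$. Testing \eqref{P} with $h$, we obtain
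\[
\int\zeta^pm_\lambda\leq C,\qquad\text{where}\quad m_\lambda(z)=\inf_{x>0}\frac{\lambda\vartheta(x)+f(z,x)}{(1+x)^{p-1}}.
\]
Since $x\vartheta(x)\leq\theta(x)$, $H(f)$(iii) gives $xf(z,x)\geq pF(z,x)-\hat\beta_1(z)$. By $H(f)$(ii), it follows that $f(z,x)/x^{p-1}\to\infty$ as $x\to\infty$ for a.a.\ $z$. Hence $m_\lambda\uparrow\infty$ a.e.\ as $\lambda\to\infty$, and monotone convergence shows that $\mathcal L$ is bounded.
\end{proof}

Call $v\in C_+$ a \emph{supersolution} for $\lambda$ if $\langle\varphi_\lambda'(v),h\rangle\geq0$ for all $0\leq h\in W$. Every element of $S_\eta$ with $\eta\geq\lambda$ is one.

Given $\rho>0$, put $\xi=\xi_\rho$ and $\hat f(z,x)=f(z,x)+\xi(x^+)^{p-1}$, and let $\hat F(z,x)=\int_0^x\hat f(z,s)\,ds$. On $(-\infty,\rho]$ the function $\hat f(z,\cdot)$ is bounded and nondecreasing, so $\hat F(z,\cdot)$ is convex there. The functional
\[
E_\lambda(u)=\varphi_\lambda(u)+\int\hat F(z,u)=\int\Big[G(Du)-\lambda\int_0^u\vartheta_\delta(z,s)\,ds+\frac\xi p(u^+)^p\Big]
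\]
is strictly convex and grows at least like $c\|u\|^p-C$. For $u\in W$ with $u\leq\rho$, let $T_\lambda u$ be the unique minimizer of $y\mapsto E_\lambda(y)-\int\hat f(z,u)y$ on $W$. Thus $E_\lambda'(T_\lambda u)=\hat f(z,u)$. If $v$ is a supersolution for $\lambda$, then
\begin{equation}\label{T}
u\leq v\leq\rho\quad\Longrightarrow\quad T_\lambda u\leq v.
\end{equation}
Indeed, $E_\lambda'(T_\lambda u)=\hat f(z,u)\leq\hat f(z,v)\leq E_\lambda'(v)$, and it suffices to test with $(T_\lambda u-v)^+$.

\begin{prop}\label{order}
Let $\mathcal V$ be a nonempty family of supersolutions for $\lambda$, all bounded by $\rho$, and let
\[
\mathcal C=\{u\in W:u\leq v\text{ for every }v\in\mathcal V\}.
\]
Then $\varphi_\lambda$ attains its minimum over $\mathcal C$ at some $u\in S_\lambda$, and $\varphi_\lambda(u)\leq0$.
\end{prop}

\begin{proof}
The set $\mathcal C$ is closed and convex, and it contains $0$. By \eqref{upper}, $\varphi_\lambda$ is coercive on $\mathcal C$. So there is a minimizer $u$, and $\varphi_\lambda(u)\leq\varphi_\lambda(0)=0$. By \eqref{T}, $y=T_\lambda u\in\mathcal C$. If $y\neq u$, the convexity of $\hat F$ and the definition of $y$ give
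\[
\varphi_\lambda(y)\leq E_\lambda(y)-\int\hat f(z,u)(y-u)-\int\hat F(z,u)<E_\lambda(u)-\int\hat F(z,u)=\varphi_\lambda(u),
\]
which is impossible. Hence $T_\lambda u=u$, that is, $\varphi_\lambda'(u)=0$.
\end{proof}

\begin{prop}\label{interval}
We have $\mathcal L=(0,\lambda^*]$.
\end{prop}

\begin{proof}
Let $0<\lambda<\lambda^*$ and pick $v\in S_\eta$ with $\eta>\lambda$. Proposition \ref{order} with $\mathcal V=\{v\}$ gives $u_\lambda\in S_\lambda$ with $\varphi_\lambda(u_\lambda)\leq0$. Now fix $\lambda_0=\lambda^*/2$, let $\lambda\uparrow\lambda^*$, and apply Proposition \ref{compact}.
\end{proof}

\begin{prop}\label{second}
If $0<\lambda<\lambda^*$, then $S_\lambda$ has at least two elements.
\end{prop}

\begin{proof}
\emph{Step 1: a supersolution with room above it.} Fix $v\in S_{\lambda^*}$, $\rho=\|v\|_\infty$ and $\mu\in(\lambda,\lambda^*)$, and let $w=T_\mu v$. By \eqref{T}, $w\leq v$. Moreover,
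\[
-\dv a(Dw)=\mu\vartheta_\delta(z,w)+q,\qquad q=\hat f(z,v)-\xi(w^+)^{p-1},
\]
and $q$ is bounded and nonnegative. By Proposition \ref{reg}, $w\geq\delta$ and $w\in\intC\cap C^{1,\alpha}(\overline\Omega)$. Proposition \ref{SCP}, applied to $w$ and $v$ with the parameters $\mu<\lambda^*$, gives $w<v$ in $\Omega$.

For $s\geq0$ put $\omega(z,s)=\mu\vartheta(w)+q-g_\lambda(z,w+s)$. As $\vartheta$ is nonincreasing,
\begin{equation}\label{om}
\omega(z,s)\geq(\mu-\lambda)\vartheta(w)+q-f(z,w+s).
\end{equation}
Let $\kappa=(\mu-\lambda)\vartheta(\rho)>0$, and let $K$ bound $f$ on $\Omega\times[0,\rho+2]$. Since $\vartheta(w)\to\infty$ at $\partial\Omega$ and $w<v$ in $\Omega$, there is $\tau\in(0,1]$ such that at each point of $\Omega$
\[
(\mu-\lambda)\vartheta(w)\geq\kappa+K\qquad\text{or}\qquad w+2\tau\leq v.
\]
For $s\leq2\tau$, either alternative makes the right side of \eqref{om} at least $\kappa$. In the second case this is because $q\geq\hat f(z,w+s)-\xi w^{p-1}\geq f(z,w+s)$. For $s>2\tau$ we have $f(z,w+s)\leq C(s-\tau)^{r-1}$. Therefore
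\begin{equation}\label{room}
\omega(z,s)\geq\kappa-C\big((s-\tau)^+\big)^{r-1}\qquad\text{for all }s\geq0.
\end{equation}
Taking $s=0$ shows that $w$ is a supersolution for $\lambda$. By Proposition \ref{order}, some $u_0\in S_\lambda$ minimizes $\varphi_\lambda$ on $\{u\in W:u\leq w\}$.

\smallskip\noindent
\emph{Step 2: the energy inequality.} Put $P(u)=\|(u-w-\tau)^+\|$. We claim that
\begin{equation}\label{key}
\varphi_\lambda(u)\geq\varphi_\lambda(u_0)+cP(u)^p-CP(u)^r\qquad\text{for all }u\in W.
\end{equation}
Let $h=(u-w)^+$ and $Q=G(Dw+Dh)-G(Dw)-a(Dw)\cdot Dh\geq0$. Splitting $\Omega$ into $\{u\leq w\}$ and $\{u>w\}$, and then using the equation for $w$ and \eqref{room}, we get
\begin{align*}
\varphi_\lambda(u)-\varphi_\lambda(\min\{u,w\})&=\varphi_\lambda(w+h)-\varphi_\lambda(w)
=\int\Big[Q+\int_0^h\omega(z,s)\,ds\Big]\\
&\geq\int(Q+\kappa h)-C\|(h-\tau)^+\|_r^r.
\end{align*}
Since $Dw$ is bounded, \eqref{growth} gives $Q\geq c|Dh|^p-C_1$ for some constant $C_1>0$. With $\varepsilon=\min\{1,\kappa\tau/C_1\}$, it follows that
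\[
Q+\kappa h\geq\varepsilon Q+\kappa\tau\geq\varepsilon c|Dh|^p\qquad\text{on }\{h>\tau\}.
\]
Hence $\int(Q+\kappa h)\geq\varepsilon cP(u)^p$. Now \eqref{key} follows from Sobolev's inequality and $\varphi_\lambda(\min\{u,w\})\geq\varphi_\lambda(u_0)$.

\smallskip\noindent
\emph{Step 3: the mountain pass.} The function $P$ is continuous on $W$, and $P(u_0)=0$. As $t\to\infty$ we have $P(tu_0)\to\infty$, while $\varphi_\lambda(tu_0)\to-\infty$ by \eqref{growth} and $H(f)$(ii). Fix $\varrho>0$ with $c\varrho^p-C\varrho^r>0$, where $c,C$ are the constants of \eqref{key}. Then fix $u_1=tu_0$ with $P(u_1)>\varrho$ and $\varphi_\lambda(u_1)<\varphi_\lambda(u_0)$.

Every path from $u_0$ to $u_1$ meets $\{P=\varrho\}$. By \eqref{key}, the level $\ell$ of Theorem \ref{MP} exceeds $\varphi_\lambda(u_0)$. That theorem and Proposition \ref{compact} give $\hat u\in S_\lambda$ with $\varphi_\lambda(\hat u)=\ell$, and so $\hat u\neq u_0$.
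\end{proof}

Propositions \ref{reg}, \ref{finite}, \ref{interval} and \ref{second} establish all of Theorem \ref{main} except part (d).

\section{The minimal positive solution}

\begin{prop}\label{least}
For $0<\lambda\leq\lambda^*$ there is $u^*_\lambda\in S_\lambda$ such that $u^*_\lambda\leq v$ whenever $v\in S_\eta$ and $\eta\geq\lambda$.
\end{prop}

\begin{proof}
Let $\mathcal V_\rho$ be the family of all supersolutions for $\lambda$ that are bounded by $\rho$. It is nonempty for large $\rho$, since $S_\lambda\neq\emptyset$. Proposition \ref{order} gives $u_\rho\in S_\lambda$ lying below every member of $\mathcal V_\rho$. Thus $u_\rho$ is the least element of $\mathcal V_\rho$.

If $\rho'>\rho$, then $u_{\rho'}\leq u_\rho\leq\rho$. Hence $u_{\rho'}\in\mathcal V_\rho$, and so $u_{\rho'}=u_\rho$. This common function lies below every supersolution for $\lambda$, and we take it as $u^*_\lambda$.
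\end{proof}

\begin{prop}\label{map}
If $0<\lambda<\eta\leq\lambda^*$, then $u^*_\eta-u^*_\lambda\in\intC$. The map $\lambda\mapsto u^*_\lambda$ is left continuous from $(0,\lambda^*]$ into $C^1_0(\overline\Omega)$.
\end{prop}

\begin{proof}
By Proposition \ref{least}, $u^*_\lambda\leq u^*_\eta$. With $\rho=\|u^*_\eta\|_\infty$ we therefore have $\hat f(z,u^*_\lambda)\leq\hat f(z,u^*_\eta)$. This is the differential inequality required in Proposition \ref{SCP}, so $u^*_\eta-u^*_\lambda\in\intC$.

Let $\lambda_n\uparrow\lambda\leq\lambda^*$. Since $0\leq u^*_{\lambda_n}\leq u^*_\lambda$, Proposition \ref{reg} bounds $(u^*_{\lambda_n})$ in some $C^{1,\alpha}(\overline\Omega)$. The sequence is thus relatively compact in $C^1_0(\overline\Omega)$. By \eqref{cc}, each of its limit points belongs to $S_\lambda$. Each also lies below $u^*_\lambda$, and hence equals $u^*_\lambda$.
\end{proof}

This gives part (d) and finishes the proof of Theorem \ref{main}.

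\end{document}
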